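\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\la}{\lambda}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
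\newcommand{\rB}{\mathrm B}
\newcommand{\bs}{\backslash}
\newcommand{\ledot}{\mathrel{\underline{\lessdot}}}
\setlist[enumerate,1]{leftmargin=8mm,label=(\alph*)}

\title{Poset polytopes and lowest terms of minors: types C and B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makedonskyi and Makhlin proved that every poset polytope of type C or B yields a PBW-monomial basis, a toric degeneration and a Newton--Okounkov body. We give a short proof of their theorems, with the same polytopes, maps and valuations. Both types rest on one Laplace expansion of minors on the open Schubert cell. In type B these minors are needed only at the vertices of the fundamental polytopes. The remaining lattice points, including those for spin weights, are obtained by comparing volumes.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

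A polytope whose lattice points count the dimension of an irreducible representation often carries more information. Its lattice points may label a monomial basis, its toric variety may be a degeneration of the flag variety, and the polytope itself may be a Newton--Okounkov body. The standard examples are the Gelfand--Tsetlin polytopes (\cite{BZ,Ok,Ca}) and the FFLV polytopes (\cite{FFL2,FFL3,M1}). They are the two extreme members of the family of marked chain-order polytopes (\cite{ABS,FF,FFLP}). In type A the whole family was given these interpretations by Fujita~\cite{Fu} and, with the help of pipe dreams, by Makhlin~\cite{M2}. Types C and B were settled by Makedonskyi and Makhlin~\cite{MM}. The purpose of this paper is to give a simpler proof of their two main theorems.

The setting is as follows. The Gelfand--Tsetlin poset $P$ consists of a diagonal $A$ and of one element $(i,j)$ for each negative root vector $f_{i,j}$. A set $A\subset O\subset P$ and an integral dominant weight $\la$ of $\mathfrak{sp}_{2n}$ determine a polytope $\cQ_O(\la)\subset\bR^P$. The set $O$ also determines a toric ideal $I_O$ in a polynomial ring $\bC[\cJ]$, a unimodular map $\xi$ of $\bR^P$, and a homomorphism $\psi$ from $\bC[\cJ]$ to the ring $S$ in the admissible Pl\"ucker variables. Write $F$ for the complete flag variety, $I\subset S$ for its ideal, $V_\la$ for the irreducible representation with highest-weight vector $v_\la$, and $\cL_\la$ for the corresponding line bundle.

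\begin{thmC}[\cite{MM}]\hfill
\begin{enumerate}
\item (Theorem~\ref{degenC}.) The map $\psi$ is an isomorphism and $\psi(I_O)$ is an initial ideal of $I$. For regular $\la$ this degenerates $F$ flatly to the toric variety of $\cQ_O(\la)$.
\item (Theorem~\ref{basisC}.) The lattice points $x$ of $\xi(\cQ_O(\la))$ give a basis $\{\prod f_{i,j}^{x_{i,j}}v_\la\}$ of $V_\la$.
\item (Theorem~\ref{NOC}.) A translate of $\cQ_O(\la)$ is a Newton--Okounkov body of $(F,\cL_\la)$.
\end{enumerate}
\end{thmC}

For $\mathfrak{so}_{2n+1}$ one stretches $n$ of the coordinates to get a polytope $\cQ^\rB_O(\la)$, which has a unimodular image $\Pi^\rB_O(\la)\subset\bR^{P\bs A}$. Let $F_\la\subset\bP(V_\la)$ be the orbit of the highest-weight line.

\begin{thmB}[\cite{MM}]\hfill
\begin{enumerate}
\item (Theorem~\ref{basisB}.) The lattice points $y$ of $\Pi^\rB_O(\la)$ give a basis $\{\prod f_{i,j}^{y_{i,j}}v_\la\}$ of $V_\la$.
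\item (Theorem~\ref{degenB}.) $F_\la$ degenerates flatly to the toric variety of $\cQ^\rB_O(\la)$.
\item (Theorem~\ref{NOB}.) A translate of $\cQ^\rB_O(\la)$ is a Newton--Okounkov body of $(F,\cL_\la)$.
\end{enumerate}
\end{thmB}

The only earlier proof we know for general $O$ is that of~\cite{MM}, and it treats the two types by different methods. In type C it first degenerates $F$ to a Schubert variety of type A, using symplectic standard monomial theory. It then constructs a sagbi degeneration of that variety, and obtains the bases and the valuation by two further arguments. In type B it attaches a multivector to every lattice point of a fundamental polytope, proves a triangularity statement by a long case analysis, and handles the spin representation separately.

We work instead with the matrix $\theta=\prod\exp(z_{i,j}f_{i,j})$ throughout. The relevant values of the pipe dream permutations are given by products of $n$ explicit cycles (Definition~\ref{cycles}). With this formula, one Laplace expansion shows that the minor of $\theta$ attached to an order ideal has its lowest term on the diagonal (Proposition~\ref{diagonal}). Theorem~C follows by counting dimensions. In type B the same minors give the vertices of the fundamental polytopes. A volume comparison shows that no lowest term lies outside the polytope, and a count then shows that every lattice point occurs. Thus the Schubert variety, standard monomial theory, the multivector analysis and the spin computation are not needed.

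Several ingredients are borrowed. The lexicographic order of Subsection~\ref{secbasis}, and the idea that diagonal terms should lead, come from~\cite{M2,MM}, where the matrix entries are independent variables or zeros. The closest precedent for the method is Kiritchenko's treatment of the type C FFLV polytope~\cite{Ki}, which finds lowest terms of minors on the open cell and then compares volumes. The link between valuations and Vinberg's essential signatures is from~\cite{FFL3,FaFL}. Lemma~\ref{sumset} is an easy case of Khovanskii's work on sumsets~\cite{Kh}. Passing between types C and B by stretching coordinates appears in~\cite{M1,MM}, and Fourier~\cite{Fo} has recently used it for $O=A$ to obtain string polytopes.

We use no result of~\cite{MM}, and we reprove the facts on poset polytopes that we need. Apart from textbook material, the only external input is the classical count of Gelfand--Tsetlin patterns in types C and B. The argument also gives slightly more. In~\cite{MM}, Theorem~B(c) is proved for regular weights of $SO_{2n+1}$, while here $\la$ is any integral dominant weight. The type C degenerations extend to partial flag varieties (Remark~\ref{partial}).

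\section{Type C}

\subsection{Type C Lie algebras and representations}

Let
\[N=\{1\lessdot\dots\lessdot n\lessdot -n\lessdot\dots\lessdot -1\},\qquad N_i=\{j\in N: |j|\ge i\}.\]
Let $P$ be the set of pairs $(i,j)$ with $i\in[1,n]$ and $j\in N_i$. We call $i$ the \textit{level} of $(i,j)$. Let $A\subset P$ consist of the pairs $(i,i)$ and $B\subset P$ of the pairs $(i,-i)$. The unit vectors of $\bR^P$ and of $\bR^{P\bs A}$ are written $\epsilon_{i,j}$.

The algebra $\mathfrak{sp}_{2n}(\bC)$ acts on a space $V$ with basis $\{e_j\}_{j\in N}$. In terms of matrix units its negative root vectors are
\[f_{i,j}=E_{j,i}-\sgn(j)E_{-i,-j}\quad(|j|>i),\qquad f_{i,-i}=E_{-i,i}.\]
(In~\cite{MM} the last vector is doubled, which does not affect Theorem~C.) For $d\in\bZ_{\ge0}^{P\bs A}$ put $f^d=\prod f_{i,j}^{d_{i,j}}$. In all such products the level increases from left to right, and $j$ increases with respect to $\lessdot$ within a level.

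Integral dominant weights are partitions $\la=(\la_1\ge\dots\ge\la_n\ge0)$. Let $\varpi_k$ be the partition with $k$ parts equal to 1. We always write $\la=\sum_k a_k\varpi_k$, and $\la$ is \textit{regular} if all $a_k>0$. The vector $e_1\wedge\dots\wedge e_k$ generates a copy of $V_{\varpi_k}$ in $\wedge^kV$.

\subsection{Type C poset polytopes}

Order $P$ by setting $(i,j)\preceq(i',j')$ when $i\le i'$ and $j\ledot j'$. The elements of $B$ are maximal. Fix a set $O$ with $A\subset O\subset P$.

\begin{definition}
For real $\la_1\ge\dots\ge\la_n\ge0$, the polytope $\cQ_O(\la)$ is the set of $x\in\bR_{\ge0}^P$ with $x_{i,i}=\la_i$ for all $i$ and
\begin{equation}\label{chain}
x_{q_1}+\dots+x_{q_m}\le x_p
\end{equation}
for all chains $p\prec q_1\prec\dots\prec q_m$ with $p\in O$ and $q_1,\dots,q_{m-1}\notin O$.
\end{definition}

Thus $\cQ_P(\la)$ consists of the nonnegative order-reversing functions on $P$ equal to $\la$ on $A$. For a partition $\la$ its integer points are the symplectic Gelfand--Tsetlin patterns, and there are $\dim V_\la$ of them (see~\cite{BZ}).

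For $k\in[1,n]$ let $\cJ_k$ be the set of order ideals (lower sets) of $P$ containing exactly $k$ elements of $A$, and let $\cJ=\bigcup_k\cJ_k$. For $J\in\cJ$ let $M_O(J)$ consist of $J\cap O$ and the maximal elements of $J$. Its indicator vector is $\one_{M_O(J)}$. The next lemma is known (\cite{FFLP,FFP}), and its proof uses a version of Stanley's transfer map~\cite{St}.

\begin{lemma}\label{transfer}\hfill
\begin{enumerate}
\item There is a bijection $\cQ_P(\la)\cap\bZ^P\to\cQ_O(\la)\cap\bZ^P$ preserving the coordinates in $B$.
\item $\cQ_O(\la)$ is the Minkowski sum $\sum_k a_k\conv\{\one_{M_O(J)}:J\in\cJ_k\}$.
\item For a partition $\la$, the integer points of $\cQ_O(\la)$ are the sums of vectors $\one_{M_O(J)}$ with $a_k$ summands from each $\cJ_k$. Their number is $\dim V_\la$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $g\in\bR^P$ put $g_p^+=\max(\{0\}\cup\{g_q:q\succ p\})$. Define $x=T(g)$ by $x_p=g_p$ for $p\in O$ and $x_p=g_p-g_p^+$ for $p\notin O$. Solving for $g$ from the top of $P$ downwards shows that $T$ is a bijection of $\bR^P$ and of $\bZ^P$. It preserves the coordinates in $A\cup B$. By the same induction, $g_p^+$ is the largest sum $x_{q_1}+\dots+x_{q_m}$ over chains $p\prec q_1\prec\dots\prec q_m$ with $m\ge0$ and $q_1,\dots,q_{m-1}\notin O$. So $g_p\ge g_p^+$ means $x_p\ge0$ if $p\notin O$, and it means $x_p\ge 0$ together with~\eqref{chain} if $p\in O$. Hence $T(\cQ_P(\la))=\cQ_O(\la)$, which proves (a).

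For $g\in\cQ_P(\la)$ and $0\le t<\la_1$ let $J_t=\{p:g_p>t\}$. This ideal lies in $\cJ_k$ for $t$ in an interval of length $a_k$. An element $p\in O$ belongs to $M_O(J_t)$ exactly when $t<g_p$, and an element $p\notin O$ exactly when $g_p^+\le t<g_p$. Therefore
\[T(g)=\int_0^{\la_1}\one_{M_O(J_t)}\,dt,\]
and for integer $g$ this is a sum over $t=0,\dots,\la_1-1$. This gives the decompositions in (b) and (c). Conversely, $\one_{M_O(J)}=T(\one_J)\in\cQ_O(\varpi_k)$ for $J\in\cJ_k$, and the conditions defining $\cQ_O(\la)$ are linear and homogeneous in $(\la,x)$. The count follows from (a).
\end{proof}

\subsection{Cycles and pipe dreams}

\begin{definition}\label{cycles}
Let $i=j_0\lessdot\dots\lessdot j_s$ be all $j$ with $(i,j)\in O$. Let $\sigma_i$ be the cycle $j_0\mapsto j_1\mapsto\dots\mapsto j_s\mapsto j_0$, viewed as a permutation of $N$. Put
\[r_i=\sigma_n\sigma_{n-1}\cdots\sigma_i,\qquad r_{n+1}=\mathrm{id}.\]
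For $J\in\cJ_k$ and $i\le k$, let $m_i$ be the $\lessdot$-largest $j$ with $(i,j)\in M_O(J)$, and put $w_J(i)=r_i(m_i)$.
\end{definition}

The permutation $r_i$ moves only elements of $N_i$, so $w_J(i)\in N_i$. Note also that
\begin{equation}\label{down}
\sigma_l^{-1}(j)\in N_l\quad\text{and}\quad\sigma_l^{-1}(j)\ledot j\qquad\text{for all }j\in N_{l+1}.
\end{equation}
Let $L_i$ be the list $i+1,\dots,n,-n,\dots,-i,i$, that is, $N_i$ with its first element moved to the end. The following lemma replaces the combinatorics of pipes.

\begin{lemma}\label{precedes}
Let $J\in\cJ_k$ and $i<b\le k$. Then $r_{i+1}^{-1}(w_J(b))$ strictly precedes $r_{i+1}^{-1}(w_J(i))$ in $L_i$. In particular, $w_J(1),\dots,w_J(k)$ are distinct.
\end{lemma}
\begin{proof}
The first element is $\sigma_{i+1}^{-1}\cdots\sigma_{b-1}^{-1}(m_b)$. By~\eqref{down} it lies in $N_{i+1}$ and is $\ledot m_b$. The second element is $j=\sigma_i(m_i)$. If $j=i$ we are done. Otherwise it suffices to show $m_b\lessdot j$, that is, $(i,j)\not\prec(b,m_b)$. If $(i,m_i)\notin O$, then $(i,j)=(i,m_i)$ is maximal in $J$. If $(i,m_i)\in O$, then $(i,j)$ is a later element of $O$ on level $i$, so it is not in $J$. In neither case can $(i,j)$ lie below $(b,m_b)\in J$.
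\end{proof}

\begin{remark}\label{pipes}
We check that these are the data of~\cite{MM}, so that $\xi$ and $\psi$ below are the maps defined there. For $M\subset P$ the pipe dream permutation is $w_M=c_1\cdots c_n$, where $c_l$ is the product of the transpositions $(l\ j)$ with $(l,j)\in M$, in increasing order of $j$. The cycle $c_l$ sends $l$ to the last such $j$ and sends each such $j\ne l$ to the previous one (the first to $l$). Thus $w_O=\sigma_1^{-1}\cdots\sigma_n^{-1}$.

Now let $M=M_O(J)$. Then $c_i\cdots c_n(i)=m_i$. For $l<i$ the sets $M$ and $O$ contain the same pairs $(l,j)$ with $j\ledot m_i$, because these lie strictly below $(i,m_i)\in J$. By~\eqref{down} we get $w_M(i)=\sigma_1^{-1}\cdots\sigma_{i-1}^{-1}(m_i)$. So the value $w^{O,J}(i)=w_O^{-1}w_M(i)$ of~\cite{MM} equals $w_J(i)$. Taking for $J$ the ideal generated by $(i,j)$ shows that their $r(i,j)$ equals $r_i(j)$.
\end{remark}

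\subsection{Transformed poset polytopes}

Define a linear map $\xi$ of $\bR^P$ by
\[\xi(\epsilon_{i,i})=\epsilon_{i,r_i(i)},\qquad \xi(\epsilon_{i,j})=\epsilon_{i,r_i(j)}-\epsilon_{i,r_i(j')}\quad(j\ne i),\]
where $(i,j')$ is the last element of $O$ on level $i$ before $(i,j)$. This is a unitriangular map followed by a permutation of coordinates, so it is unimodular. Let $\pi:\bR^P\to\bR^{P\bs A}$ be the projection and put $\Pi_O(\la)=\pi\xi(\cQ_O(\la))$.

The coordinates of $\xi(x)$ on level $i$ sum to $x_{i,i}$. Hence $\pi\xi$ maps $\{x\in\bZ^P:x|_A=0\}$ isomorphically onto $\bZ^{P\bs A}$. Let $\iota$ be the inverse map, extended linearly. Let $x_\la\in\bR^P$ equal $\la_i$ at the elements of $O$ of level $i$ and vanish off $O$. Telescoping gives $\xi(x_\la)=\sum_i\la_i\epsilon_{i,i}$, so $\pi\xi(x_\la)=0$ and
\begin{equation}\label{iota}
\cQ_O(\la)-x_\la=\iota(\Pi_O(\la)).
\end{equation}
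In particular, for a partition $\la$ the maps $\xi$ and $\pi$ identify the integer points of $\cQ_O(\la)$, $\xi(\cQ_O(\la))$ and $\Pi_O(\la)$.

For $J\in\cJ_k$, level $i\le k$ of $M_O(J)$ consists of $(i,m_i)$ and the elements of $O$ before it, and the other levels are empty. Telescoping again gives
\[\xi(\one_{M_O(J)})=\epsilon_{1,w_J(1)}+\dots+\epsilon_{k,w_J(k)}.\]
We denote the image of this vector under $\pi$ by $y_J$.

\subsection{Essential signatures}\label{secess}

Nothing in this subsection depends on the type. Take variables $z_{i,j}$ for $(i,j)\in P\bs A$ and put
\[\theta=u_1\cdots u_n,\qquad u_i=\prod_j\exp(z_{i,j}f_{i,j}).\]
Applying $\theta$ to the standard flag identifies $\bC^{P\bs A}$ with the open Schubert cell of $F$ (\cite[Proposition 8.2.1]{Sp}), so $\bC(F)=\bC(z)$. With $d!=\prod d_{i,j}!$ we have a finite sum
\begin{equation}\label{expand}
\theta v_\la=\sum_d z^df^dv_\la/d!.
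\end{equation}
Let $R_\la\subset\bC[z]$ be the space of polynomials $\phi(\theta v_\la)$ with $\phi\in V_\la^*$.

Fix a total group order $<$ on $\bZ^{P\bs A}$. For a nonzero polynomial $p$ let $\nu(p)$ be the exponent of its lowest term. This extends to a valuation on $\bC(z)$. Put $\Gamma_\la=\nu(R_\la\bs\{0\})$. A vector $d$ is an \textit{essential signature} for $\la$ if $f^dv_\la$ is not in the span of the $f^{d'}v_\la$ with $d'<d$.

\begin{lemma}[cf.\ \cite{FFL3,FaFL}]\label{essential}\hfill
\begin{enumerate}
\item $\Gamma_\la$ is the set of essential signatures for $\la$, and $\{f^dv_\la\}_{d\in\Gamma_\la}$ is a basis of $V_\la$.
\item $R_\la R_\mu\subset R_{\la+\mu}$, and hence $\Gamma_\la+\Gamma_\mu\subset\Gamma_{\la+\mu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{expand}, $d\in\Gamma_\la$ means that some functional kills all $f^{d'}v_\la$ with $d'<d$ but not $f^dv_\la$. This says that $d$ is essential. The finitely many nonzero $f^dv_\la$ span $V_\la$ by the PBW theorem, so the essential ones form a basis. For (b), realize $V_{\la+\mu}$ as the submodule of $V_\la\otimes V_\mu$ generated by $v_\la\otimes v_\mu$, and restrict $\phi\otimes\phi'$ to it.
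\end{proof}

\subsection{PBW-monomial bases}\label{secbasis}

Let $\theta_{j,b}$ be the coefficient of $e_j$ in $\theta e_b$. Every $k\times k$ minor of this matrix with columns $1,\dots,k$ lies in $R_{\varpi_k}$.

\begin{lemma}\label{entries}
Let $i\in[1,n]$.
\begin{enumerate}
\item For $j\in N_i$ and $b\in[i,n]$ the entry $\theta_{j,b}$ involves only variables of level at least $i$. If $b=i$, it involves only variables of level $i$.
\item $\theta_{i,i}=1$ and $\theta_{j,i}=z_{i,j}$ for $|j|>i$. Modulo these $z_{i,j}$ one has $\theta_{-i,i}\equiv z_{i,-i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W_i$ be the $\bC[z]$-span of the $e_j$ with $j\in N_i$. Each $f_{i,j}$ sends $e_i$ into $W_{i+1}+\bC e_{-i}$, sends $W_{i+1}$ to multiples of $e_{-i}$, and kills $e_{-i}$ and all $e_l$ with $0<|l|<i$. So $u_i\cdots u_ne_b\in W_i$, and applying $u_{i-1},\dots,u_1$ in turn changes only the coordinates $-(i-1),\dots,-1$ of this vector. Moreover, $u_i\cdots u_ne_i=u_ie_i$. This proves (a).

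For (b), a product of two or more root vectors of level $i$ sends $e_i$ to a multiple of $e_{-i}$, so only the constant and linear terms of $u_i$ contribute to the other entries. Modulo the stated variables, $u_i$ is $\exp(z_{i,-i}f_{i,-i})$.
\end{proof}

\begin{definition}\label{adapted}
The order $<$ is \textit{adapted} if the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item Two distinct vectors compare as do their parts on the first level where they differ.
\item For each $i$, the vectors $\epsilon_{i,r_{i+1}(j)}$ with $j\in N_{i+1}$ decrease as $j$ increases in $N$. All of them exceed $\epsilon_{i,-i}$, and $\epsilon_{i,-i}>0$.
\end{enumerate}
\end{definition}

Adapted orders exist. List $P\bs A$ level by level, writing level $i$ as the pairs $(i,r_{i+1}(j))$ with $j=i+1,\dots,n,-n,\dots,-i$. Call a vector positive if its first nonzero coordinate is positive. We refer to this as the \textit{lexicographic} order.

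From now on $<$ is adapted. By Lemma~\ref{entries}(b) and condition (ii), the lowest term of $\theta_{-i,i}$ is $z_{i,-i}$. Since $r_{i+1}$ fixes $\pm i$, we see that
\begin{equation}\label{decreasing}
\nu(\theta_{r_{i+1}(j),i})\text{ strictly decreases as $j$ runs through }L_i.
\end{equation}
For $J\in\cJ_k$ let $D_J\in R_{\varpi_k}$ be the minor of $\theta$ with rows $w_J(1),\dots,w_J(k)$, in this order, and columns $1,\dots,k$.

\begin{proposition}\label{diagonal}
$D_J$ has the same lowest term as $\prod_{i=1}^k\theta_{w_J(i),i}$.
\end{proposition}
\begin{proof}
Write $w=w_J$. Let $D_i$ be the minor with rows $w(i),\dots,w(k)$ and columns $i,\dots,k$, and put $D_{k+1}=1$. These rows lie in $N_i$, so by Lemma~\ref{entries}(a) the entries involve only levels $\ge i$. Expand along the first column, with cofactors $C_b$:
\[D_i=\theta_{w(i),i}D_{i+1}+\sum_{b>i}\theta_{w(b),i}C_b.\]
Let $d=\nu(\theta_{w(i),i})$. Lemma~\ref{precedes} and~\eqref{decreasing} give $\nu(\theta_{w(b),i})>d$ for all $b>i$. The entries of this column involve only level $i$, and all unit vectors are positive. So every exponent occurring in the sum over $b$ has level $i$ part greater than $d$.

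By downward induction $D_{i+1}\ne0$, and it involves only levels $>i$. So the lowest exponent of $\theta_{w(i),i}D_{i+1}$ has level $i$ part equal to $d$. By condition (i), the lowest term of this product is the lowest term of $D_i$.
\end{proof}

In the present type the proposition says that
\begin{equation}\label{lowest}
\text{the lowest term of $D_J$ is }z^{y_J}.
\end{equation}

\begin{example}
Take $n=3$ and $O\bs A=\{(1,3),(1,-2),(2,3),(3,-3)\}$, the running example of~\cite{MM}. Then $r_2$ sends $2,3,-3,-2$ to $-3,2,3,-2$, so $\epsilon_{1,-3}>\epsilon_{1,2}>\epsilon_{1,3}>\epsilon_{1,-2}$. The ideal $J$ generated by $(2,-3)$ has $(m_1,m_2)=(3,-3)$ and $w_J=(-2,3)$. The minor $D_J=z_{1,-2}z_{2,3}-z_{1,3}\theta_{-2,2}$ has lowest term $z_{1,-2}z_{2,3}$.
\end{example}

\begin{theorem}\label{basisC}
For every partition $\la$ one has $\Gamma_\la=\Pi_O(\la)\cap\bZ^{P\bs A}$. Hence the vectors $f^{\pi(x)}v_\la$ with $x\in\xi(\cQ_O(\la))\cap\bZ^P$ form a basis of $V_\la$.
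\end{theorem}
\begin{proof}
By Lemma~\ref{transfer}(c), an integer point of $\Pi_O(\la)$ is a sum of vectors $y_J$ with $a_k$ summands from each $\cJ_k$. It lies in $\Gamma_\la$ by~\eqref{lowest} and Lemma~\ref{essential}(b). Both sets have $\dim V_\la$ elements, so they coincide, and Lemma~\ref{essential}(a) gives the basis.
\end{proof}

\subsection{Toric degenerations}

We recall the standard passage from lowest terms to initial ideals (cf.\ \cite[Chapter 11]{Stu}), which does not depend on the type. Let $\mu_1,\dots,\mu_s$ be nonzero integral dominant weights, and let $p_t\in R_{\mu_t}$ have lowest term $z^{y_t}$. Grade $\bC[X_1,\dots,X_s]$ by $\deg X_t=\mu_t$. Let $I$ and $I_0$ be the ideals spanned by the homogeneous relations among the $p_t$ and among the $z^{y_t}$, respectively. Call $\sum c_ty_t$ the \textit{value} of the monomial $X^c$, and let $\initial h$ be the sum of the terms of least value in $h$.

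\begin{lemma}\label{sagbi}
Suppose that, for each degree $\mu$ occurring in $\bC[X_1,\dots,X_s]$, every element of $\Gamma_\mu$ is the value of a monomial of degree $\mu$. Then $\initial I=I_0$, and the scheme defined by $I$ degenerates flatly to the scheme defined by $I_0$.
\end{lemma}
\begin{proof}
Let $h\in I$ be homogeneous with least value $y$. The coefficient of $z^y$ in $h(p_1,\dots,p_s)=0$ is the sum of the coefficients of $\initial h$. Hence $\initial I\subset I_0$. In degree $\mu$ the ideal $\initial I$ has the same codimension as $I$, which is at most $\dim R_\mu\le\dim V_\mu$. The codimension of $I_0$ is at least $|\Gamma_\mu|=\dim V_\mu$. So $\initial I=I_0$.

Choose finitely many $h\in I$ whose initial parts generate $I_0$, and an integer linear functional that orders the values of their terms as $<$ does. The initial ideal of $I$ for the resulting integer weights contains $I_0$ and has the same Hilbert function, so it equals $I_0$. The flat family is then given by~\cite[Theorem 15.17]{E}.
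\end{proof}

A nonempty subset of $N$ is \textit{admissible} if, for every $l$, at most $l$ of its elements have absolute value $\le l$. Let $S$ be the polynomial ring with one variable $X_{j_1,\dots,j_k}$ of degree $\varpi_k$ for each admissible set, with the usual skew-symmetry in the indices. The corresponding Pl\"ucker coordinates form bases of the spaces $V_{\varpi_k}^*$ (see~\cite{DC}; this also follows from the proof below). The \textit{Pl\"ucker ideal} $I\subset S$ is the multihomogeneous ideal of $F\subset\prod_k\bP(V_{\varpi_k})$. Since the open cell is dense, $I$ is spanned by the homogeneous relations among the corresponding minors of $\theta$.

Let $\bC[\cJ]$ be the polynomial ring in variables $X_J$, with $\deg X_J=\varpi_k$ for $J\in\cJ_k$. Let $I_O\subset\bC[\cJ]$ be the ideal of relations among the monomials with exponents $\one_{M_O(J)}$, or equivalently $\xi(\one_{M_O(J)})$. By Lemma~\ref{transfer}(c), the degree $\mu$ part of $\bC[\cJ]/I_O$ has the integer points of $\cQ_O(\mu)$ as a basis. For regular $\la$, the multiprojective scheme defined by $I_O$ is $\Proj$ of the sum of the parts of degrees $m\la$, $m\ge0$. It is therefore the toric variety of $\cQ_O(\la)$.

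The elements $w_J(i)\in N_i$ are distinct, so they form an admissible set. Define $\psi:\bC[\cJ]\to S$ by $\psi(X_J)=X_{w_J(1),\dots,w_J(k)}$ for $J\in\cJ_k$.

\begin{theorem}\label{degenC}
The map $\psi$ is an isomorphism, and $\psi(I_O)$ is an initial ideal of $I$. For regular $\la$, the variety $F$ degenerates flatly to the toric variety of $\cQ_O(\la)$.
\end{theorem}
\begin{proof}
An ideal $J$ is generated by $M_O(J)$, so the $y_J$ with $J\in\cJ_k$ are distinct. By~\eqref{lowest}, the minors $D_J$ then have distinct sets of rows. To see that $\psi$ is an isomorphism, it remains to count.

Number the elements of $N$ from 1 to $2n$. An ideal $J\in\cJ_k$ is given by the numbers $t_i$ of its last elements on the levels $i\le k$, subject to $t_1\ge\dots\ge t_k\ge k$ and $t_i\le2n+1-i$. With $s_i=2n+i-t_i$ these conditions become $s_1<\dots<s_k\le 2n$ and $s_i\ge2i-1$. They say exactly that the positions $s_i$ in the list $1,-1,\dots,n,-n$ carry an admissible set.

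Now apply Lemma~\ref{sagbi} to the polynomials $D_J$. Its hypothesis was verified in the proof of Theorem~\ref{basisC}. The ideal of relations among the $D_J$ is $\psi^{-1}(I)$. A sum $x$ of vectors $\one_{M_O(J)}$ determines and is determined by the degree $x|_A$ and the value $\pi\xi(x)$, so $I_0=I_O$.
\end{proof}

\subsection{Newton--Okounkov bodies}\label{secNO}

By the Borel--Weil theorem $H^0(F,\cL_\la)=V_\la^*$. Let $\tau$ be the section equal to 1 on $v_\la$ and to 0 on the other weight spaces. The \textit{Newton--Okounkov body} of $(F,\cL_\la)$ for a valuation $\nu'$ on $\bC(F)$ is
\[\Delta(\la,\nu')=\overline{\conv\{\nu'(s/\tau^m)/m:\ m\ge1,\ s\in H^0(F,\cL_\la^{\otimes m})\bs\{0\}\}}.\]
Transport $<$ to the direct summand $\iota(\bZ^{P\bs A})$ of $\bZ^P$, and extend it to a total group order on $\bZ^P$. Then $\iota\nu$ is a valuation with values in $\bZ^P$.

\begin{theorem}\label{NOC}
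$\Delta(\la,\nu)=\Pi_O(\la)$ and $\Delta(\la,\iota\nu)=\cQ_O(\la)-x_\la$.
\end{theorem}
\begin{proof}
Since $\tau(\theta v_\la)=1$, the functions $s/\tau^m$ form the space $R_{m\la}$. By Theorem~\ref{basisC}, the union of the sets $\Gamma_{m\la}/m$ is the set of rational points of the rational polytope $\Pi_O(\la)$. This proves the first equality, and~\eqref{iota} gives the second.
\end{proof}

\begin{remark}
The particular valuation used in~\cite{MM} is covered as well. Let $\{\zeta_j\}$ be the basis of $\bZ^N$, and order $\bZ^N$ lexicographically, reading the coordinates as $-1,1,\dots,-n,n$. Put $\wt\epsilon_{i,j}=\zeta_j-\zeta_i$. Set $d<'d'$ if $\wt d>\wt d'$, and break ties by the lexicographic order of Subsection~\ref{secbasis}. In each degree, this is the order of~\cite{MM} with its direction reversed.

The summand $E_{j,i}$ of $f_{i,j}$ has $\mathfrak{gl}(V)$-weight $\wt\epsilon_{i,j}$, and the other summand, if present, has the larger weight $\zeta_{-i}-\zeta_{-j}$. So every exponent $d$ in $D_J$ satisfies $\wt d\le\sum_i(\zeta_{w_J(i)}-\zeta_i)=\wt y_J$. Thus~\eqref{lowest} holds for $<'$, and the proofs of the three theorems used no other property of the order. In particular, $R_\mu$ has a basis of products of the $D_J$ with distinct $<'$-lowest exponents. Its elements of valuation at least $y$ are therefore spanned by the products of value at least $y$. This is the filtration that defines the valuation in~\cite{MM}.
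\end{remark}

\section{Type B}

\subsection{Type B Lie algebras and representations}

For $\mathfrak{so}_{2n+1}(\bC)$ we add a basis vector $e_0$ to $V$ and take
\[f_{i,j}=E_{j,i}-E_{-i,-j}\quad(|j|>i),\qquad f_{i,-i}=E_{0,i}-2E_{-i,0}.\]
Integral dominant weights are sequences $\la_1\ge\dots\ge\la_n\ge0$ with all entries in $\bZ$ (partitions) or all in $\frac12+\bZ$ (spin weights). We keep the notation $\la=\sum a_k\varpi_k$. Thus $\varpi_n$ is twice a fundamental weight, and $a_n$ may be a half-integer. The vector $e_1\wedge\dots\wedge e_k$ again generates $V_{\varpi_k}$. The symbols $V_\la$, $F$, $\cL_\la$, $\theta$, $R_\la$, $\Gamma_\la$ and $D_J$ now refer to this algebra.

The proof of Lemma~\ref{entries} applies once $e_0$ is included in every $W_i$, $i\le n+1$. Since $\exp(zf_{i,-i})e_i=e_i+ze_0-z^2e_{-i}$, the only changes in its statement are
\begin{equation}\label{entriesB}
\theta_{0,i}=z_{i,-i},\qquad\theta_{-i,i}\equiv-z_{i,-i}^2.
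\end{equation}

\subsection{Type B poset polytopes}

As in~\cite{MM}, we now take $A\subset O\subset P\bs B$. Let $\delta$ double the coordinates in $B$, on $\bR^P$ and on $\bR^{P\bs A}$.

\begin{definition}
$\cQ^\rB_O(\la)=\delta(\cQ_O(\la))$ and $\Pi^\rB_O(\la)=\pi\xi(\cQ^\rB_O(\la))$.
\end{definition}

Just as in~\eqref{iota} we have
\begin{equation}\label{iotaB}
\cQ^\rB_O(\la)-x_\la=\iota(\Pi^\rB_O(\la)).
\end{equation}
Since $O\cap B=\varnothing$, we have $r_i(-i)=-i$. So $\pi\xi(\epsilon_{i,-i})=\epsilon_{i,-i}$, and the images of the other unit vectors vanish on $B$. Hence $\pi\xi$ commutes with $\delta$, and Lemma~\ref{transfer}(b) gives
\begin{equation}\label{minkB}
\Pi^\rB_O(\la)=\sum_ka_k\conv\{\delta y_J:J\in\cJ_k\}.
\end{equation}
The lattice points are handled by rounding, an idea also used in~\cite{MM}.

\begin{lemma}\label{countB}\hfill
\begin{enumerate}
\item $\Pi^\rB_O(\la)$ has $\dim V_\la$ integer points for every integral dominant $\la$.
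\item If $\la$ is a partition, each integer point of $\Pi^\rB_O(m\la)$ is a sum of $m$ integer points of $\Pi^\rB_O(\la)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider vectors $x\in\bR^P$ with coordinates in $\la_1+\bZ$ on $O$, in $\frac12\bZ$ on $B$, and in $\bZ$ elsewhere. Let $Z_O(\la)$ be the set of those lying in $\cQ_O(\la)$. By~\eqref{iotaB}, the map $\pi\xi\delta$ is a bijection from $Z_O(\la)$ to the integer points of $\Pi^\rB_O(\la)$. The set $Z_{P\bs B}(\la)$ consists of the points of $\cQ_P(\la)$ with coordinates in $\frac12\bZ$ on $B$ and in $\la_1+\bZ$ elsewhere. These are the odd orthogonal patterns, and there are $\dim V_\la$ of them (\cite[Theorem 4.2]{BZ}).

For $x$ as above, an inequality~\eqref{chain} reads $s+x_{q_m}\le x_p$, where $s$ is a sum of integer coordinates, $x_{q_m}\in\frac12\bZ$ and $x_p\in\la_1+\bZ$. Round all coordinates up if $\la$ is a partition, and down if $\la$ is a spin weight. The inequality holds after rounding if and only if it held before. So rounding maps $Z_O(\la)$ onto $\cQ_O(\lfloor\la\rfloor)\cap\bZ^P$, with the following fibers. For a partition, one subtracts $\frac12$ from any set of positive coordinates in $B$. For a spin weight, one adds $\frac12$ to all coordinates in $O$ and to any set of coordinates in $B$. The size of a fiber thus depends only on the coordinates in $B$. By Lemma~\ref{transfer}(a), $|Z_O(\la)|$ is independent of $O$, which proves (a).

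For (b), round $x\in Z_O(m\la)$ up and use Lemma~\ref{transfer}(c) to write the result as a sum of $m$ integer points of $\cQ_O(\la)$. For each coordinate that was raised, subtract $\frac12$ in one summand where that coordinate is positive. The new summands lie in $Z_O(\la)$ and add up to $x$.
\end{proof}

\subsection{PBW-monomial bases}

In type B we call an order \textit{adapted} if it satisfies Definition~\ref{adapted} with $2\epsilon_{i,-i}$ in place of $\epsilon_{i,-i}$. The lexicographic order is adapted. So is the type B order of~\cite{MM}: on the first level where two vectors differ, it compares $\sum_{|j|>i}d_{i,j}+d_{i,-i}/2$, and it breaks ties reverse-lexicographically along the same list of coordinates.

Fix an adapted order. By~\eqref{entriesB} the lowest term of $\theta_{-i,i}$ is $-z_{i,-i}^2$, so~\eqref{decreasing} still holds. The proof of Proposition~\ref{diagonal} used only this fact and Lemma~\ref{entries}(a) about $\theta$. It therefore gives
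\begin{equation}\label{lowestB}
\delta y_J=\nu(D_J)\in\Gamma_{\varpi_k}\qquad\text{for }J\in\cJ_k.
\end{equation}
These points have even coordinates in $B$, so their sums miss some lattice points. The next lemma lets us recover the missing ones without computing them.

\begin{lemma}[cf.\ \cite{Kh}]\label{sumset}
Let $X\subset\bZ_{\ge0}^d$ be a finite set containing 0 and all unit vectors. There is an integer $c\ge0$ such that, for every $m\ge1$, each integer point of $m\conv X$ is a sum of $m+c$ elements of $X$.
\end{lemma}
\begin{proof}
Let $c$ be the sum of all coordinates of all elements of $X$. Write the point as $\sum_{x\in X}t_xx$ with $t_x\ge0$ and $\sum t_x=m$. Then $\sum\lfloor t_x\rfloor x$ is a sum of at most $m$ elements of $X$. The remainder is a nonnegative integer vector with coordinate sum at most $c$, so it is a sum of at most $c$ unit vectors. Pad with zeros.
\end{proof}

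\begin{theorem}\label{basisB}
For every integral dominant $\la$, the set $\Gamma_\la$ of essential signatures equals $\Pi^\rB_O(\la)\cap\bZ^{P\bs A}$. Hence the vectors $f^yv_\la$ with $y$ in this set form a basis of $V_\la$.
\end{theorem}
\begin{proof}
Write $\Pi(\la)=\Pi^\rB_O(\la)$ and $K(\la)=\conv\Gamma_\la$. Both sets in the statement have $\dim V_\la$ elements, by Lemmas~\ref{essential}(a) and~\ref{countB}(a). So it suffices to prove $K(\la)\subset\Pi(\la)$.

We first show that $K(\mu)=\Pi(\mu)$ for every regular partition $\mu$. The inclusion $\Pi(\mu)\subset K(\mu)$ follows from~\eqref{minkB}, \eqref{lowestB} and Lemma~\ref{essential}(b). The matrix $\theta$ is lower unitriangular for the ordering $1,\dots,n,0,-n,\dots,-1$. So its minor with rows $1,\dots,i-1,j$ and columns $1,\dots,i$ equals $\theta_{j,i}$. Taking $j=i$, $|j|>i$ and $j=0$ shows that $R_{\varpi_i}$ contains 1 and all variables of level $i$. As $\mu$ is regular, $\Gamma_\mu$ contains 0 and all unit vectors. Lemmas~\ref{sumset} and~\ref{essential}(b) now give
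\[|mK(\mu)\cap\bZ^{P\bs A}|\le|\Gamma_{(m+c)\mu}|=|(m+c)\Pi(\mu)\cap\bZ^{P\bs A}|.\]
Divide by $m^{|P\bs A|}$ and let $m\to\infty$ to get $\vol K(\mu)\le\vol\Pi(\mu)$. The polytope $K(\mu)$ is full-dimensional, so any proper closed subset of it has smaller volume. Hence $K(\mu)=\Pi(\mu)$.

Now let $\la$ be arbitrary and choose a regular partition $\mu$. Then $2\la+\mu$ is also a regular partition, so
\[2K(\la)+\Pi(\mu)=2K(\la)+K(\mu)\subset K(2\la+\mu)=\Pi(2\la+\mu)=2\Pi(\la)+\Pi(\mu).\]
The maximum of a linear functional is additive under Minkowski sums. Its maximum on $K(\la)$ is therefore at most its maximum on $\Pi(\la)$, and so $K(\la)\subset\Pi(\la)$.
\end{proof}

\subsection{Toric degenerations and Newton--Okounkov bodies}

Let $\la$ be a nonzero partition. Let $X_y$, $y\in\Gamma_\la$, be the coordinates on $V_\la$ in the basis $\{f^yv_\la/y!\}$. In the polynomial ring in these coordinates, let $I$ be the ideal of $F_\la\subset\bP(V_\la)$, and let $I_O$ be spanned by the homogeneous relations among the monomials $z^y$. By Theorem~\ref{basisB} and Lemma~\ref{countB}(b), $I_O$ defines the toric variety of $\Pi^\rB_O(\la)$. By~\eqref{iotaB}, this is also the toric variety of $\cQ^\rB_O(\la)$.

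\begin{theorem}\label{degenB}
For a nonzero partition $\la$, the ideal $I_O$ is an initial ideal of $I$. For every integral dominant $\la$, the variety $F_\la$ degenerates flatly to the toric variety of $\cQ^\rB_O(\la)$.
\end{theorem}
\begin{proof}
Put $p_y=X_y(\theta v_\la)\in R_\la$. The image of the open cell is dense in $F_\la$, so $I$ is spanned by the homogeneous relations among the $p_y$. Each $f^dv_\la$ is a combination of basis vectors with signatures at most $d$. By~\eqref{expand}, the lowest term of $p_y$ is therefore $z^y$. Theorem~\ref{basisB} and Lemma~\ref{countB}(b) give the hypothesis of Lemma~\ref{sagbi}, which proves both claims for nonzero partitions. The case $\la=0$ is trivial. For a spin weight, replacing $\la$ by $2\la$ changes neither $F_\la$ nor the toric variety, up to isomorphism.
\end{proof}

\begin{remark}\label{partial}
The same proof works in type C, with Theorem~\ref{basisC} and Lemma~\ref{transfer}(c) as input. So the toric variety of $\cQ_O(\la)$ is a flat degeneration of the symplectic partial flag variety $F_\la$ for every partition $\la$.
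\end{remark}

Finally, define $\Delta(\la,\nu')$ as in Subsection~\ref{secNO}, viewing $F$ as the flag variety of $\mathrm{Spin}_{2n+1}(\bC)$.

\begin{theorem}\label{NOB}
For every integral dominant $\la$ one has $\Delta(\la,\nu)=\Pi^\rB_O(\la)$ and $\Delta(\la,\iota\nu)=\cQ^\rB_O(\la)-x_\la$.
\end{theorem}
\begin{proof}
As in Theorem~\ref{NOC}, $\Delta(\la,\nu)$ is the closed convex hull of the sets $\Gamma_{m\la}/m$. By Theorem~\ref{basisB}, their union is the set of rational points of $\Pi^\rB_O(\la)$. The second equality follows from~\eqref{iotaB}.
\end{proof}

\end{document}
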